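\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Tightness does not imply the polynomial Bennequin inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the HOMFLY, Kauffman and Khovanov bounds on the classical invariants of Legendrian and transverse links cannot be extended to all tight contact 3-manifolds. There are tight contact structures on hyperbolic rational homology spheres in which every invariant obeying the corresponding skein inequality, with its usual value on the unknot, fails to be a bound. The failure can be made arbitrarily large. In the other direction, we define the lowest coefficient of the HOMFLY polynomial in every rational homology sphere and show that it satisfies the Franks-Williams-Morton inequality exactly when the contact structure is universally tight.
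\end{abstract}

\maketitle

\section{Introduction}

Two kinds of upper bound are known for the Thurston-Bennequin number $\tb$ and the self-linking number $\slk$ of links in $(S^3,\xi_{st})$. The first kind comes from surfaces. It begins with Bennequin \cite{Bnn}, and Eliashberg \cite{E2} showed that it needs nothing from the contact structure except tightness.

\begin{thm}[Eliashberg-Bennequin inequality]
A null-homologous transverse link $T$ in a tight contact 3-manifold satisfies $\slk(T)\le-\chi(\Sigma)$ for each Seifert surface $\Sigma$, where $\slk$ is computed using $\Sigma$.
\end{thm}

The second kind comes from skein theory. Let $J$ be the HOMFLY polynomial, determined by its value $J(U)=1$ on the unknot and by
\begin{equation}\label{eq:homfly}
v^{-1}J(L_+)-vJ(L_-)=zJ(L_0).
\end{equation}
For a Laurent polynomial or series $f$ in $v$, write $e(f)$ for its lowest degree, with $e(0)=\infty$.

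\begin{thm}[Franks-Williams-Morton inequality \cite{FW,M,FT}]\label{thm:FWM}
Transverse links $T$ and Legendrian links $\Lambda$ in $(S^3,\xi_{st})$ satisfy
\[\slk(T)\le e(J(T))-1,\qquad \tb(\Lambda)+|\rot(\Lambda)|\le e(J(\Lambda))-1.\]
\end{thm}

The Kauffman polynomial \cite{Rud} and Khovanov homology \cite{Ng1} give similar bounds on $\tb$. Ng \cite{Ng} isolated skein inequalities from which bounds of this kind follow. For $i(L)=1-e(J(L))$ one of these inequalities reads
\begin{equation}\label{eq:I}
i(L_+)+1\le\max\bigl(i(L_-)-1,\ i(L_0)\bigr).
\end{equation}
The Kauffman and Khovanov bounds can each be written as $k(\Lambda)\ge0$, where $\Lambda$ carries its contact framing and $k$ is an invariant of unoriented framed links with
\begin{equation}\label{eq:K}
k(D_+)\ge\min\bigl(k(D_-),\ k(D_0),\ k(D_\infty)\bigr),\qquad k(D')=k(D)-1.
\end{equation}
Here $D'$ results from raising the framing of one component of $D$ by one. In all of these cases $i(U)=1$ and $k(U)=-1$, the unknot being $0$-framed.

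Bounds of the second kind have been carried to the solid torus by Chmutov and Goryunov \cite{CG} and to $S^1\times S^2$ by Lavrov and Rutherford \cite{LR}. Cornwell \cite{C} extended Ng's criterion to universally tight lens spaces. He deduced the Franks-Williams-Morton (FWM) inequality there for a suitable normalization of the HOMFLY polynomial of \cite{C2}. That polynomial is a case of the power series of Kalfagianni and Lin \cite{KL}, which is defined in particular for hyperbolic rational homology spheres and which can be normalized independently in each homotopy class of links. With so much freedom one might expect that every tight contact structure satisfies an FWM inequality for some normalization, just as every tight structure satisfies the inequality of Bennequin.

This is not so. Moreover, the obstruction applies to every invariant that obeys the skein inequalities, whether it comes from a polynomial, a homology theory or anything else. Our main theorem is the following.

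\begin{thm}\label{thm:main}
For each $N\ge1$ there are infinitely many hyperbolic rational homology spheres $Y$ that carry a tight contact structure with the following properties.
\begin{enumerate}
\item[(a)] Let $i$ be an invariant of oriented null-homologous links in $Y$, with values in $\R\cup\{-\infty\}$, which satisfies \eqref{eq:I} and $i(U)=1$. Then some null-homologous transverse link $T$ has
\[\slk(T)\ge-i(T)+2N.\]
\item[(b)] Let $k$ be an invariant of unoriented framed links in $Y$, with values in $\R\cup\{\infty\}$, which satisfies \eqref{eq:K} and $k(U)=-1$. Then some Legendrian link $\Lambda$ has $k(\Lambda)\le-N$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:poly}
In the contact manifolds of Theorem \ref{thm:main}, let $J$ be any link invariant that takes values in Laurent series in $v$ and satisfies \eqref{eq:homfly} and $J(U)=1$. Then the FWM inequality for $J$ is violated by at least $2N$.
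\end{cor}

Such examples are plentiful. We will see that they arise from every link in the connected sum of $N$ copies of a certain torus bundle, by any sufficiently negative integral surgery that yields a rational homology sphere.

A contact structure is \emph{universally tight} if its lift to the universal cover is tight. Our second theorem shows that the phenomenon cannot occur for these structures, which include the ones considered in \cite{C}.

\begin{thm}\label{thm:UT}
Every rational homology sphere $Y$ has an invariant $P_Y(L)\in\Z[v^{\pm1}]$ of oriented links, with $P_Y(U)=1$, such that
\begin{equation}\label{eq:P}
v^{-1}P_Y(L_+)-vP_Y(L_-)=
\begin{cases}P_Y(L_0)&\text{at a self-crossing,}\\ 0&\text{at any other crossing,}\end{cases}
\end{equation}
and with the following property. A contact structure $\xi$ on $Y$ is universally tight if and only if
\[\slk(T)\le e(P_Y(T))-1\]
for all null-homologous transverse links $T$. If $\xi$ is universally tight, then there are invariants $i$ and $k$ satisfying the hypotheses of Theorem \ref{thm:main} for which always $\slk(T)\le-i(T)$ and $k(\Lambda)\ge0$.
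\end{thm}

In $S^3$ the invariant $P_Y$ is the lowest coefficient in $z$ of the HOMFLY polynomial. Theorem \ref{thm:UT} concerns only this coefficient, and it gives no information about links with a component that is not null-homotopic. We do not decide whether the full two-variable inequality holds for all universally tight, or for all fillable, contact structures.

The proof of Theorem \ref{thm:main} uses a skein triple in which $L_+$ is the unknot, while $L_-$ and $L_0$ both have large self-linking number for unrelated reasons. We find it in the tight, non-fillable torus bundle of Honda and Etnyre-Honda \cite{H2,EH2}. Some of the local ingredients are known in other contexts. Legendrian Whitehead links were studied by Mohnke \cite{Moh}. The knot $Q$ below is a Legendrian large cable, of the kind found by Yasui \cite{Y} and related to virtually overtwisted tori by McCullough \cite{McC}. The curve that we call the pivot is the one along which symplectic fillings split in the theorem of Christian and Menke \cite{CM}. We verify directly what we need about these objects.

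Section \ref{sec:prelim} reviews skein inequalities, basic slices and the torus bundle. In Section \ref{sec:grid} we compute classical invariants from a grid projection of the Whitehead link and place that link in a thickened torus. Theorem \ref{thm:main}, Corollary \ref{cor:poly} and Theorem \ref{thm:UT} are proved in Section \ref{sec:bounds}. Section \ref{sec:comp} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Skein inequalities}

Manifolds are oriented and contact structures are positive and co-oriented. In a rational homology sphere the classical invariants of a null-homologous link do not depend on the Seifert surface. The positive transverse push-off of a Legendrian link has $\slk=\tb-\rot$, and every Legendrian link is given its contact framing.

In \eqref{eq:K} the links $D_+,D_-,D_0,D_\infty$ agree outside a ball. Inside the ball they are the two crossings and their two smoothings, with the blackboard framing. For the Kauffman polynomial of a framed link in $S^3$, with the variable chosen so that a positive kink contributes $v^{-1}$, one takes $k=e-1$. For Khovanov homology one takes the least value of (quantum degree) $-$ (homological degree) on its support and subtracts the self-linking of the framed link. In the first case \eqref{eq:K} follows from the skein relation, and in the second from the skein exact sequence.

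Write $U^N$ for the $0$-framed unlink with $N$ components.

\begin{lem}\label{lem:unlink}
If $i$ and $k$ are as in Theorem \ref{thm:main}, then $i(U^N)\ge N$ and $k(U^N)\le-N$.
\end{lem}

\begin{proof}
Apply the skein inequalities to the crossing of a small kink on a link $L$. They give
\begin{align*}
i(L)+1&\le\max\bigl(i(L)-1,\ i(L\sqcup U)\bigr),\\
k(L)-1&\ge\min\bigl(k(L)+1,\ k(L\sqcup U),\ k(L)\bigr).
\end{align*}
Hence $i(L\sqcup U)\ge i(L)+1$ if $i(L)$ is finite, and $k(L\sqcup U)\le k(L)-1$ if $k(L)$ is finite. The lemma follows by induction.
\end{proof}

\subsection{Basic slices and mixed blocks}

We use Honda's classification of tight contact structures on $T^2\times I$ \cite[Section 4]{H1}. The convex tori below have two dividing curves, and we record these by a primitive class in $H_1(T^2)$.

A \emph{basic slice} is a minimally twisting tight $T^2\times I$ with convex boundary whose two boundary classes $x,x'$ form a basis. We orient $x$ and $x'$ so that the classes of the intermediate tori are their non-negative combinations. There are two basic slices with given boundary. Their relative Euler classes are dual to $\pm(x'-x)$, and this determines the \emph{sign} of the slice. A basic slice contains a convex torus of class $x+x'$, which cuts it into two basic slices having the same sign as the original.

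\begin{defn}
A \emph{mixed block} is a tight $T^2\times I$ that is the union of two basic slices of opposite signs, the three tori having classes $x-\sigma$, $x$, $x+\sigma$ in this order. The curve of class $\sigma$ on the middle torus, framed by that torus, is the \emph{pivot} of the block.
\end{defn}

In Honda's terminology this is a continued fraction block of length two with relative Euler class zero. It is minimally twisting, and minimally twisting tight structures with fixed boundary are determined by the relative Euler class \cite{H1}. Consequently, after the characteristic foliations on the boundaries are adjusted, \emph{any two mixed blocks are contactomorphic by a map that carries pivot to pivot}.

\subsection{A tight torus bundle}

Let $M$ be the torus bundle with monodromy $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $H_1(M)=\Z\oplus\Z/2$. Honda \cite{H2} proved that the following virtually overtwisted structure is tight. It is the first example shown by Etnyre and Honda \cite{EH2} to have no symplectic filling.

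\begin{thm}[\cite{H2}, see also \cite{EH2}]\label{thm:EH}
There is a tight contact structure $\xi_M$ on $M$ that is obtained by gluing together the two ends of a basic slice. Its lift to the infinite cyclic cover $T^2\times\R$ is a union of basic slices $T^2\times[n,n+1]$ with boundary classes $x_n,x_{n+1}$, where $x_{n+1}=-x_{n-1}$. The signs of these slices alternate.
\end{thm}

\begin{lem}\label{lem:pivot}
The interior of a mixed block embeds in $(M,\xi_M)$ in such a way that its pivot is smoothly isotopic, as a framed knot, to a Legendrian knot.
\end{lem}

\begin{proof}
Cut $T^2\times[0,1]$ along a convex torus of class $x_0+x_1$. We may choose coordinates so that this torus is $T^2\times\{\frac12\}$. Its translate $T^2\times\{-\frac12\}$ has class $x_{-1}+x_0=x_0-x_1$. The slices $T^2\times[-\frac12,0]$ and $T^2\times[0,\frac12]$ inherit opposite signs. The interior of their union projects injectively to $M$, so the union is tight. It is therefore a mixed block with pivot of class $x_1$.

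The torus $T^2\times\{1\}$ has dividing curves of class $x_1$. After a small perturbation it contains a Legendrian curve $\lambda$ that is parallel to the dividing curves and disjoint from them. The contact framing of $\lambda$ is then the torus framing. The curves of class $x_1$ on $T^2\times\{t\}$, for $0\le t\le1$, project to an isotopy of framed knots in $M$ from the pivot to $\lambda$.
\end{proof}

\section{Classical invariants from a grid projection of the Whitehead link}\label{sec:grid}

Consider the two closed polygons in Figure \ref{fig:grid}, with vertices
\begin{align*}
K:&\quad(0,-2),\ (0,2),\ (-2,2),\ (-2,0),\ (2,0),\ (2,-2),\\
C:&\quad(3,3),\ (-1,3),\ (-1,1),\ (-3,1),\ (-3,-3),\ (1,-3),\ (1,-1),\ (3,-1).
\end{align*}
Vertical edges pass over horizontal ones. Rotate the picture counterclockwise by $45^\circ$, turn the upper-left and lower-right corners into cusps, and smooth the remaining corners. This gives the front of a Legendrian link $K\cup C$ in $(S^3,\xi_{st})$. We continue to name points by their coordinates before the rotation.

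\begin{figure}[ht]
\begin{tikzpicture}[scale=0.55]
\draw[gray!30,thin] (-3,-3) grid (3,3);
\draw[blue,thick] (0,2)--(-2,2) (-2,0)--(2,0) (2,-2)--(0,-2);
\draw[thick] (3,3)--(-1,3) (-1,1)--(-3,1) (-3,-3)--(1,-3) (1,-1)--(3,-1);
\foreach \x/\y in {0/0,-1/2,-2/1,1/-2,2/-1} \fill[white] (\x,\y) circle (0.2);
\draw[blue,thick] (0,-2)--(0,2) (-2,2)--(-2,0) (2,0)--(2,-2);
\draw[thick] (-1,3)--(-1,1) (-3,1)--(-3,-3) (1,-3)--(1,-1) (3,-1)--(3,3);
\node[blue] at (-2.4,2.4) {$K$};
\node at (3.5,2) {$C$};
\end{tikzpicture}
\caption{A grid projection of the Whitehead link.}
\label{fig:grid}
\end{figure}

The only self-crossing of $K$ is at the origin, and it is negative. Let $D_-$ be $K$ with the blackboard framing. Let $D_+$ be obtained by changing this crossing, $D_0$ by the oriented smoothing, and $D_\infty$ by the other smoothing. All of them carry the blackboard framing.

\begin{prop}\label{prop:grid}
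The following hold in the complement of $C$.
\begin{enumerate}
\item $D_+$ bounds a disk and has framing $+1$.
\item $D_0$ is isotopic to two parallel, oppositely oriented copies of the $0$-framed meridian of $C$.
\item $K$ is null-homologous, with $\tb(K)=-2$ and $|\rot(K)|=1$.
\item $D_\infty$ is represented by a Legendrian knot $Q$. The contact framings of $K$ and $Q$ are one less than the framings of $D_-$ and $D_\infty$.
\end{enumerate}
In addition, $C$ is an unknot with $\tb(C)=-3$ and $\rot(C)=0$.
\end{prop}

\begin{proof}
Cut $D_+$ at the corners $(-2,2)$ and $(2,-2)$. One of the resulting arcs passes over at each of its crossings $(-2,1)$, $(0,0)$, $(2,-1)$. The other passes under at each of $(1,-2)$, $(0,0)$, $(-1,2)$. Both cut points lie in the unbounded region of the projection of $C$. We can therefore lift the first arc, lower the second, and move both into that region. This leaves an unknot split from $C$. Its writhe is $+1$, which proves (1).

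The components of $D_0$ are the boundaries of the squares $[-2,0]\times[0,2]$ and $[0,2]\times[-2,0]$. Each encircles one corner of $C$, passing once over and once under it, and so is a $0$-framed meridian. With the vertices in the order listed, their linking numbers with $C$ are $-1$ and $+1$. This proves (2), and shows that $K$ is null-homologous in the complement of $C$.

For a front with $c_d$ downward and $c_u$ upward cusps, the contact framing is the blackboard framing minus $\frac12(c_d+c_u)$, and $\rot=\frac12(c_d-c_u)$. The knot $K$ has writhe $-1$ and two downward cusps, at $(-2,2)$ and $(2,-2)$. This gives (3). The smoothing $D_\infty$ creates an upper-right and a lower-left corner, neither of which is a cusp. So it is a front $Q$ with the same two cusps as $K$, and (4) follows.

Finally, $C$ has no self-crossings. Its cusps at $(-1,3)$, $(-1,1)$, $(-3,1)$ are downward and those at $(1,-3)$, $(1,-1)$, $(3,-1)$ are upward.
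\end{proof}

After a small Legendrian isotopy we assume that $Q$ is disjoint from $K$. Choose a tubular neighborhood of $C$ so thin that it misses these links and the disk and isotopy of Proposition \ref{prop:grid}. Let $V_0$ be the complementary solid torus, and frame its core as the $0$-framed meridian of $C$.

\begin{lem}\label{lem:block}
The solid torus $V_0$ lies in the interior of a mixed block, and its framed core is isotopic there to the pivot.
\end{lem}

\begin{proof}
Let $m$ be a Legendrian meridian of $C$ with $\tb(m)=-1$, lying in the thin neighborhood. Remove from $S^3$ small standard neighborhoods $N(C)$ and $N(m)$, both disjoint from $V_0$. What remains is a thickened torus $B$ with $V_0$ in its interior.

Let $\mu$ and $\ell$ be the meridian and Seifert longitude of $C$. The boundary classes of $B$ are $\ell-3\mu$ and $\ell-\mu$. No boundary-parallel convex torus in $B$ has class $\mu$, since it would produce an overtwisted disk in $S^3$. Hence $B$ is minimally twisting, and it splits into two basic slices along a torus of class $\ell-2\mu$.

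The solid torus $N(C)\cup B$ is a standard neighborhood of a Legendrian unknot with $\tb=-1$, and therefore with $\rot=0$. The knot $C$ is obtained from this unknot by two stabilizations, whose signs are the signs of the two slices \cite{EH1}. As $\rot(C)=0$, these signs are opposite. Thus $B$ is a mixed block with pivot $\mu$. The core of $V_0$ is isotopic in $B$ to a meridian on $\partial N(C)$, with the torus framing.
\end{proof}

The next definition retains only the features of $V_0$ that we will use. The embedding in it is not required to be a contact embedding.

\begin{defn}
A \emph{Whitehead torus} in a contact manifold is the image $V$ of a smooth orientation-preserving embedding of $V_0$ such that
\begin{itemize}
\item the images of $K$ and $Q$ are Legendrian, and the embedding preserves their contact framings;
\item the image of $K$ has $|\rot|=1$ with respect to a Seifert surface in $V$.
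\end{itemize}
We say that $V$ is \emph{full} in an open set $O\supset V$ if its framed core is smoothly isotopic in $O$ to a Legendrian knot with its contact framing.
\end{defn}

\begin{cor}\label{cor:M}
The manifold $(M,\xi_M)$ contains a Whitehead torus that is full in $M$.
\end{cor}

\begin{proof}
Combine Lemmas \ref{lem:block} and \ref{lem:pivot} with the uniqueness of mixed blocks.
\end{proof}

\section{Bennequin-type bounds in tight contact manifolds}\label{sec:bounds}

We first show that full Whitehead tori are incompatible with the skein inequalities. Then we show that they survive suitable Legendrian surgeries.

\begin{prop}\label{prop:fail}
Let $(Y,\xi)$ be a contact rational homology sphere. Suppose that it contains disjoint open sets $O_1,\dots,O_N$ and Whitehead tori $V_j\subset O_j$, with $V_j$ full in $O_j$. Then statements (a) and (b) of Theorem \ref{thm:main} hold for $(Y,\xi)$.
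\end{prop}

\begin{proof}
Let $D^j_+,D^j_-,D^j_0,D^j_\infty$ be the images of our four links in $V_j$. Let $\lambda_j\subset O_j$ be a Legendrian knot isotopic in $O_j$ to the framed core. By Proposition \ref{prop:grid}(2), the framed link $D^j_0$ is isotopic in $O_j$ to the Legendrian link formed by $\lambda_j$ and its push-off in the contact framing, with opposite orientations. Computed from the annulus between its components, this link has $\tb=\rot=0$. Its transverse push-off therefore has $\slk=0$.

Orient $K$ so that $\rot=-1$ in $V_j$. Then $D^j_-$ has a transverse representative in $O_j$ with $\slk=-2+1=-1$.

(a) For $S\subset\{1,\dots,N\}$ let $L_S$ be the union of the links $D^j_-$ for $j\in S$ and $D^j_0$ for $j\notin S$. The representatives just found have Seifert surfaces in the disjoint sets $O_j$. Their union is thus a transverse representative $T_S$ of $L_S$ with $\slk(T_S)=-|S|$.

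The union of the $D^j_+$ is the unlink. Apply Lemma \ref{lem:unlink}, and then apply \eqref{eq:I} once in each $V_j$. This gives
\[N\le i(U^N)\le\max_S\bigl(i(L_S)-2|S|-(N-|S|)\bigr).\]
For some $S$ we must have $i(L_S)\ge2N+|S|$. This says that $\slk(T_S)\ge-i(T_S)+2N$.

(b) The union of the $D^j_+$ is an unlink in which every component has framing $+1$. By Lemma \ref{lem:unlink} it has $k\le-2N$. Applying \eqref{eq:K} once in each $V_j$, we find a link $D$ with $k(D)\le-2N$ whose part in each $V_j$ is $D^j_-$, $D^j_0$ or $D^j_\infty$.

The framed link $D^j_0$ is Legendrian up to isotopy in $O_j$. By Proposition \ref{prop:grid}(4), the other two become Legendrian when their framing is lowered by one. So $D$ is obtained from a Legendrian link $\Lambda$ by raising framings at most $N$ times, and $k(\Lambda)\le k(D)+N\le-N$.
\end{proof}

A link on which we perform surgery must avoid both the Whitehead torus and the isotopy of its core. The following lemma arranges this without restricting the smooth type of the link.

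\begin{lem}\label{lem:finger}
Let $A$ and $B$ be disjoint links in the interior of a compact 3-manifold $P$. Let $G_t$, $0\le t\le1$, be an isotopy of a properly embedded compact 1-manifold, fixed near $\partial P$, with $G_0$ and $G_1$ disjoint from $A\cup B$. Then this path of embeddings is homotopic, relative to its endpoints, to an isotopy in $P\setminus A$ followed by an isotopy in $P\setminus B$.
\end{lem}

\begin{proof}
We may assume that $G_t$ meets $A$ at finitely many times, crossing it transversely at one point each time. We induct on the number of these times. If there are none, there is nothing to prove.

Let $t_0$ be the last one. Just after $t_0$, the crossing can be undone by pushing a thin finger of $G_t$ along a short framed arc $\delta_t$ from $G_t$ to $A$, and across $A$. For $t>t_0$ the isotopy misses $A$, so it extends to an ambient isotopy fixed near $A$. Carry $\delta_t$ along by this ambient isotopy, and perturb it so that $\delta_1$ misses $B$.

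Let $G'_t$ agree with $G_t$ before the crossing, and be $G_t$ with the finger pushed along $\delta_t$ after it. This isotopy crosses $A$ one time fewer. If the finger is thin enough, then $G'_1$ misses $A\cup B$, and retracting the finger from $G'_1$ to $G_1$ is an isotopy in $P\setminus B$.

The original path is homotopic to $G'_t$ followed by this retraction. The homotopy moves the time at which the finger is retracted from $t_0$ to $1$. Now apply the inductive hypothesis to $G'_t$.
\end{proof}

Let $M_N$ be the contact connected sum of $N$ copies of $(M,\xi_M)$. It is tight by Colin's theorem \cite{Col}.

\begin{prop}\label{prop:surgery}
Let $G$ be any link in $M_N$. If integral surgery is performed on $G$ with sufficiently negative framings on all components, then the resulting manifold has a tight contact structure containing $N$ Whitehead tori that are full in disjoint open sets.
\end{prop}

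\begin{proof}
Let $V\subset M$ be the Whitehead torus of Corollary \ref{cor:M}, with core $\gamma$ and Legendrian knots $K$ and $Q$. Let $\phi_t$ be an ambient isotopy taking the framed knot $\gamma$ to a Legendrian knot $\lambda$. By general position we may assume that $\lambda$ misses $K\cup Q$.

Choose a small ball disjoint from $V$ and from the support of $\phi_t$, and let $P$ be the complement of its interior. The sum $M_N$ contains $N$ disjoint copies of $P$. We will isotope $G$ inside each copy separately.

Since $V$ is a neighborhood of a curve, we may assume that $G_0=G\cap P$ is properly embedded and misses $V\cup\lambda$. Put $G_t=\phi_t(G_0)$. Then $G_1$ misses $\lambda$, and after a perturbation it misses $K\cup Q$ too. Apply Lemma \ref{lem:finger} with $A=K\cup Q$ and $B=\lambda$. We obtain a 1-manifold $G^*$ and two ambient isotopies of $P$ relative to its boundary:
\begin{itemize}
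\item $h_t$, fixed near $K\cup Q$, with $h_1(G_0)=G^*$;
\item $g_t$, fixed near $\lambda$, with $g_1(G^*)=G_1$.
\end{itemize}

The solid torus $h_1(V)$ misses $G^*$. It is a Whitehead torus with the same Legendrian knots $K$ and $Q$. Indeed, $h_t$ preserves their framings and does not change the homology class of a Seifert surface of $K$.

We claim that $h_1(V)$ is full in the complement of $G^*$. Consider the path of diffeomorphisms $\phi_t$, and the path $h_t$ followed by $g_th_1$. Both start at the identity, and they induce homotopic paths of embeddings of $G_0$. Restriction to $G_0$ is a fibration \cite{Pal}, so $\phi_1$ and $g_1h_1$ are joined by diffeomorphisms that all take $G_0$ to $G_1$. Hence $\lambda=\phi_1(\gamma)$ and $g_1h_1(\gamma)$ are isotopic framed knots in $P\setminus G_1$. Applying $g_1^{-1}$ shows that $\lambda$ and $h_1(\gamma)$ are isotopic framed knots in $P\setminus G^*$, as claimed.

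Having done this in each copy of $P$, we have a link isotopic to $G$. Take a closed tubular neighborhood of it that misses the new Whitehead tori and the isotopies of their cores. Inside this neighborhood make the link Legendrian. By stabilizing, we can give its components any sufficiently negative contact framings. Legendrian surgery changes the contact manifold only inside the neighborhood, and it preserves tightness by Wand's theorem \cite{W}. For the disjoint open sets take the interiors of the copies of $P$, with the neighborhood removed.
\end{proof}

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{For each $N\ge1$ there are infinitely many hyperbolic rational homology spheres carrying a tight contact structure for which statements (a) and (b) hold.}

\begin{proof}
Choose a link in $M_N$ whose $j$th component is a section of the $j$th torus bundle. By Myers \cite{My}, every link in a closed orientable 3-manifold is homotopic to one with hyperbolic complement. Let $G$ be such a link in our homotopy class.

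The $j$th fiber has algebraic intersection number one with the $j$th component of $G$ and zero with the others. So every meridian of $G$ is null-homologous in the complement. It follows that any integral surgery on $G$ has first homology equal to the quotient of $H_1(M_N)$ by the classes of the components, which is $(\Z/2)^N$.

By Thurston's Dehn surgery theorem \cite{Th}, the surgered manifolds are hyperbolic once all framings are sufficiently negative. The cores of the surgeries become arbitrarily short geodesics, so infinitely many distinct manifolds occur. Propositions \ref{prop:surgery} and \ref{prop:fail} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Relation \eqref{eq:homfly} gives $J(L_+)=v^2J(L_-)+vzJ(L_0)$. Therefore $i=1-e(J)$ satisfies \eqref{eq:I}, and $i(U)=1$. Apply Theorem \ref{thm:main}(a).
\end{proof}

We turn to universally tight structures. For a knot in $S^3$ let $P_0$ be the coefficient of $z^0$ in its HOMFLY polynomial. It does not depend on the orientation of the knot, and $e(P_0)\ge e(J)$. Lickorish and Millett \cite{LM} showed that the coefficient of $z^{1-n}$ for a link with $n$ components $K_j$ and total linking number $l$ is $(v^{-1}-v)^{n-1}v^{2l}\prod P_0(K_j)$. In particular, if smoothing a crossing of a knot $K_\pm$ gives $K'\cup K''$ with linking number $l$, then
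\begin{equation}\label{eq:LM}
v^{-1}P_0(K_+)-vP_0(K_-)=(v^{-1}-v)\,v^{2l}P_0(K')P_0(K'').
\end{equation}

\medskip
\noindent\textbf{Theorem \ref{thm:UT}.} \emph{Every rational homology sphere $Y$ has an invariant $P_Y$ satisfying \eqref{eq:P} and $P_Y(U)=1$, for which the FWM inequality holds exactly when $\xi$ is universally tight. In that case there are invariants $i$ and $k$, satisfying the hypotheses of Theorem \ref{thm:main}, with $\slk\le-i$ on transverse links and $k\ge0$ on Legendrian links.}

\begin{proof}
By geometrization, each compact subset of the universal cover $\wt Y$ lies in a copy of $S^3$ with finitely many open balls removed. Capping off the boundary spheres turns a link in $\wt Y$ into a link in $S^3$. Enlarging the punctured sphere does not change this link, so it is well defined and invariant under deck transformations.

A null-homotopic framed knot $K\subset Y$ has a closed lift $\wt K$, whose framing is now an integer $f(\wt K)$. For a framed link $D$ with components $K_j$, set
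\[\wh P(D)=\prod_j\,(v^{-1}-v)\,v^{-f(\wt K_j)}P_0(\wt K_j)\]
if all components are null-homotopic, and $\wh P(D)=0$ otherwise. This does not depend on orientations. We claim that
\begin{equation}\label{eq:hat}
\wh P(D_+)-\wh P(D_-)=
\begin{cases}\wh P(D_0)&\text{at a self-crossing,}\\0&\text{at any other crossing,}\end{cases}
\end{equation}
where $D_0$ is the oriented smoothing.

A crossing change between different components preserves each framed component, so the second case is clear. Consider a self-crossing of a component $K_\pm$, with smoothing $K'\cup K''$. There are three possibilities.
\begin{itemize}
\item If $K_\pm$ is not null-homotopic, then one of $K',K''$ is not, and all three terms vanish.
\item If $K_\pm$ is null-homotopic but $K'$ and $K''$ are not, then the two strands of the crossing lift to different balls in $\wt Y$. The framed knots $\wt K_+$ and $\wt K_-$ are isotopic, and both sides vanish.
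\item If $K'$ and $K''$ are null-homotopic, then the lifts form a skein triple. We have $f(\wt K_\pm)=f(\wt K')+f(\wt K'')+2l\pm1$, where $l$ is the linking number of $\wt K'$ and $\wt K''$. So \eqref{eq:hat} follows from \eqref{eq:LM}.
\end{itemize}

For an oriented link $L$ with null-homotopic components, choose a framing $D$. Let $w(D)$ be the linking number in $Y$ of $L$ with its push-off, and define
\[P_Y(L)=\frac{v^{w(D)}\wh P(D)}{v^{-1}-v}.\]
Set $P_Y(L)=0$ for all other links. This is independent of the framing, $P_Y(U)=1$, and \eqref{eq:hat} becomes \eqref{eq:P}.

Suppose that $\xi$ is universally tight. A punctured sphere in $\wt Y$ with convex boundary can be capped off by standard balls to give a tight $S^3$ \cite{Col}, which is $(S^3,\xi_{st})$ by \cite{E1}. Theorem \ref{thm:FWM} therefore applies to knots in $\wt Y$.

Let $T$ be a transverse link. If some component is not null-homotopic there is nothing to prove. Otherwise frame each component by a section of $\xi$ that is nowhere zero over a null-homotopy. Then $f(\wt K_j)=\slk(\wt K_j)$, and $w(D)=\slk(T)$ because the Euler class of $\xi$ is torsion. The $j$th factor of $\wh P(D)$ has lowest degree
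\[-1-\slk(\wt K_j)+e(P_0(\wt K_j))\ge0.\]
Hence $e(P_Y(T))\ge\slk(T)+1$. For a Legendrian link $\Lambda$ we have $f(\wt K_j)=\tb(\wt K_j)$, and the same argument gives $e(\wh P(\Lambda))\ge0$.

Now put $i=1-e(P_Y)$ and $k=e(\wh P)$. Then $i(U)=1$ and $k(U)=-1$. Relations \eqref{eq:P} and \eqref{eq:hat} imply \eqref{eq:I} and \eqref{eq:K}, and we have just proved the required bounds.

Conversely, suppose that the lift of $\xi$ is overtwisted. Then $\wt Y$ contains a transverse knot $\wt K$ with $\slk(\wt K)=1$ that bounds an embedded disk. After a small perturbation it projects to an embedded transverse knot $K$. With the framing used above, $\wh P(K)=(v^{-1}-v)v^{-1}$. Thus $P_Y(K)=v^{\slk(K)-1}$, and the inequality fails for $K$.
\end{proof}

\section{Computations}\label{sec:comp}

Let $V$ be a Whitehead torus in a rational homology sphere $Y$, and suppose that its core is not null-homotopic. Then $P_Y(D_0)=0$ and $P_Y(D_+)=1$, so \eqref{eq:P} gives
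\[P_Y(K)=v^{-2}.\]
The bound of Theorem \ref{thm:UT} would be $-3$, whereas $K$ has a transverse push-off with $\slk=-1$. A single knot thus certifies that the contact structure is not universally tight.

For instance, Legendrian surgery on $C$ gives a virtually overtwisted structure on $L(4,1)$ that contains $V_0$. Let $J$ be any solution of \eqref{eq:homfly} in this lens space with $J(U)=1$. If $J$ satisfies the FWM inequality for $K$, then $e(J(K))\ge0$, and so
\[J(D_0)=z^{-1}\bigl(v^{-1}-vJ(K)\bigr)=z^{-1}v^{-1}+(\text{terms of degree at least $1$ in $v$}).\]
This is a constraint on the normalization of $J$. In the manifolds of Theorem \ref{thm:main} the same constraint cannot be met, because $D_0$ has a transverse representative with $\slk=0$ and the FWM inequality then demands $e(J(D_0))\ge1$.

Finally, the failure also occurs among Seifert fibered spaces. The bundle $M$ is Seifert fibered over the sphere, with singular fibers of orders $2$, $4$ and $4$. The section through the origin of $T^2$ is a singular fiber of order $4$. Sufficiently negative integral surgeries on it give Seifert fibered spaces with $H_1=\Z/2$ and three singular fibers, of orders $2$, $4$ and $r$, for infinitely many odd $r$. By Propositions \ref{prop:surgery} and \ref{prop:fail}, each of them carries a tight contact structure in which no HOMFLY polynomial with $J(U)=1$ satisfies the FWM inequality.

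\end{document}
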